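\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{myalgorithm}[theorem]{Algorithm}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\tH}{\widetilde{H}}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\lk}{lk}

\title{Cohen-Macaulay ideals of $2$-minors of sparse matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

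\begin{abstract}
A sparse generic matrix is a matrix whose entries are distinct variables or zeros. We determine all zero patterns for which the ideal of $2$-minors of such a matrix is Cohen-Macaulay. Equivalently, we classify the arithmetically Cohen-Macaulay coordinate sections of the Segre varieties $\mathbb{P}^{m-1}\times\mathbb{P}^{n-1}$. As for binomial edge ideals, Serre's condition $(S_2)$ amounts to an accessibility property. It implies Cohen-Macaulayness with exactly one family of exceptions, the cyclic band matrices of width at least three. The Cohen-Macaulay patterns do not depend on the field, are constructed explicitly from a poset and a block graph, and can be recognized in polynomial time. We also give a combinatorial formula for the depth of every unmixed ideal in this class.
\end{abstract}

\maketitle

\section{Introduction}

For a few families of ideals, the Cohen-Macaulay property can be read off from the combinatorial object that defines them. The model case is that of edge ideals of bipartite graphs: the Cohen-Macaulay ones correspond to finite posets \cite{HH05}, and Serre's condition $(S_2)$ is enough to detect them \cite{HYZ10}.

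A second case is that of the binomial edge ideal $J_G$, generated by the $2$-minors of a generic matrix with two rows that are indexed by the edges of a graph $G$. Bolognini, Macchia and Strazzanti \cite{BMS22} conjectured that $J_G$ is Cohen-Macaulay exactly when $G$ is \textit{accessible}, that is, when $J_G$ is unmixed and every non-empty cut set of $G$ loses some vertex and stays a cut set. With Rinaldo, they verified this for graphs with at most $15$ vertices \cite{BMRS24} and showed that accessibility is equivalent to $(S_2)$ \cite{BMRS25}. They have now proved the conjecture \cite{BMS26}.

In this paper we solve the corresponding problem when one selects the \textit{entries} of a generic matrix instead of its minors. Fix a field $K$. Let $X$ be a \textit{sparse generic matrix}, i.e., a matrix of any size whose entries are distinct variables or zeros, and set
\[
R_X=K[X]/I_2(X).
\]
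We always assume that no row or column of $X$ is zero, and we identify matrices that differ by permutations of rows and columns and by the names of the variables.

The maximal minors of sparse generic matrices were studied by Giusti and Merle \cite{GM82}, Eisenbud \cite{E88} and Boocher \cite{B12}. Conca and Welker \cite{CW19} pointed out that a systematic theory existed only in that case, and gave conditions for smaller minors to generate radical or prime ideals. Deng and Kretschmer \cite{DK22} treated the submaximal minors of sparse symmetric matrices. We know of no earlier description of the Cohen-Macaulay zero patterns for minors of a fixed size in matrices of arbitrary size.

A \textit{rectangle} of $X$ is a non-empty submatrix $I\times J$ with no zeros, and its \textit{size} is $|I|+|J|$. A set of rows is \textit{closed} if it is the set of rows of a maximal rectangle. We denote by $\CC(X)$ the collection of closed sets. The minimal primes of $R_X$ correspond to the maximal rectangles, so $I_2(X)$ is unmixed if and only if all maximal rectangles have the same size $D$. In this case we call $X$ \textit{unmixed}, and $\dim R_X=D-1$.

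Maximal rectangles are a special case of cut sets. Let $G$ be the graph in which the rows form a clique, the columns form a clique, and a row is adjacent to a column when they meet in a zero. If $X$ has a zero, the complements of the maximal rectangles are the non-empty cut sets of $G$. The following notion is modeled on the strong accessibility of \cite{BMRS25}.

\begin{definition}
The matrix $X$ is \textit{accessible} if it is unmixed and, for all closed sets $A\subsetneq B$, there is $b\in B\setminus A$ such that $B\setminus\{b\}$ is closed.
\end{definition}

We call $X$ \textit{connected} if it is not block diagonal with two or more blocks. Only connected matrices are of interest: the others give rings of depth one, see Remark \ref{R.disconnected}. For $w\geq2$ and $\ell\geq 2w-1$, the \textit{cyclic band} $Z(\ell,w)$ of \textit{width} $w$ is the $\ell\times\ell$ matrix whose entry $(i,j)$ is a variable exactly when $j-i\in\{0,\dots,w-1\}$ modulo $\ell$. For instance, writing $*$ for a variable,
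\[
Z(5,3)=\begin{pmatrix}
*&*&*&0&0\\ 0&*&*&*&0\\ 0&0&*&*&*\\ *&0&0&*&*\\ *&*&0&0&*
\end{pmatrix}.
\]
Our main result is the following.

\begin{theorem}\label{T.main}
Let $X$ be a connected sparse generic matrix. Then $R_X$ satisfies $(S_2)$ if and only if $X$ is accessible. Moreover, the conditions below are equivalent:
\begin{enumerate}
\item $R_X$ is Cohen-Macaulay;
\item $R_X$ satisfies Serre's condition $(S_3)$;
\item $X$ is accessible and is not a cyclic band of width at least three.
\end{enumerate}
In particular, they do not depend on $K$. If $X=Z(\ell,w)$, then $R_X$ has dimension $w$ and depth two.
\end{theorem}

Thus the analogue of the accessibility conjecture is false for sparse matrices, and the theorem lists all counterexamples. Unlike accessible graphs, for which no general construction is known to us, accessible matrices can be written down. In Definition \ref{D.frame} we attach a matrix $X(P,\Lambda,D)$ to a \textit{frame}, which consists of a poset $P$, a block graph $\Lambda$ on the minimal elements of $P$, and an integer $D$.

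\begin{theorem}\label{T.list}
A connected sparse generic matrix is accessible if and only if it is one of the following:
\begin{itemize}
\item[(a)] the matrix $X(P,\Lambda,D)$ of a frame, in which a row without zeros may be repeated with new variables;
\item[(b)] a cyclic band.
\end{itemize}
The Cohen-Macaulay ones are those in {\rm(a)} and the cyclic bands of width two.
\end{theorem}

The posets of Herzog and Hibi appear when $\Lambda$ is a single vertex, see Example \ref{E.frames}. Both theorems rest on an analysis of all unmixed matrices.

\begin{theorem}\label{T.depth_intro}
If $X$ is unmixed, then $\depth R_X$ is given by a combinatorial formula that does not depend on $K$.
\end{theorem}

This fails without unmixedness, see Example \ref{E.field}. More precisely,
\begin{itemize}
\item in Section \ref{S.cohomology} we split the local cohomology of $R_X$ into a local part, which comes from edge ideals of bipartite graphs, and a global part, which is the cohomology of a simplicial complex $\Delta_X$;
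\item in Section \ref{S.unmixed} we compute both parts for unmixed matrices and obtain the formula, Theorem \ref{T.depth};
\item in Section \ref{S.accessible} we prove Theorems \ref{T.main} and \ref{T.list};
\item in Section \ref{S.algorithm} we give a polynomial-time test for Cohen-Macaulayness.
\end{itemize}
The local part is essentially known from \cite{HH05,HHO09,K09}. The new step is the global part. Our methods do not reach minors of size three or more, or sparse Pfaffians, see Question \ref{Q.pfaffians}.

\section{Rectangles and local cohomology}\label{S.cohomology}

Let $M$ and $N$ be the sets of rows and columns of $X$. For $I\subseteq M$, let $I^*$ be the set of columns that have a variable in every row of $I$. Define $J^*\subseteq M$ for $J\subseteq N$ in the same way. A non-empty set of rows $A$ is closed if and only if $A^*\neq\emptyset$ and $A^{**}=A$, and the corresponding maximal rectangle is $A\times A^*$. The closed sets are the non-empty intersections of one or more of the sets $\{j\}^*$ with $j\in N$. In particular, a non-empty intersection of closed sets is closed.

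We use two simplicial complexes:
\[
\Gamma_X=\{I\cup J\subseteq M\sqcup N \mid J\subseteq I^*\},\qquad \Delta_X=\{I\subseteq M\mid I^*\neq\emptyset\}.
\]
We identify a rectangle $I\times J$ with the face $I\cup J$ of $\Gamma_X$. Note that $\Delta_X$ is connected if and only if $X$ is. Homology is always taken with coefficients in $K$. We refer to \cite{Bj95} for the nerve and closure lemmas, and to \cite{BH98} for Stanley-Reisner rings.

The Stanley-Reisner ring of $\Gamma_X$ is
\[
T=K[s_i,t_j\mid i\in M,\ j\in N]/(s_it_j\mid X_{ij}=0).
\]
Say that a multidegree $(\alpha,\beta)\in\mathbb Z^M\times\mathbb Z^N$ is \textit{diagonal} if $\alpha$ and $\beta$ have the same sum, and write $(-)_{\rm diag}$ for the sum of the components of diagonal degree. The $2$-minors of the generic matrix define the Segre ring $K[s_it_j]$. Hence $x_{ij}\mapsto s_it_j$ induces an isomorphism $R_X\cong T_{\rm diag}$.

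It follows that $R_X$ is reduced, with a basis of monomials supported on rectangles. The variables outside a rectangle $F$ generate a prime $\mathfrak p_F$ with $\dim R_X/\mathfrak p_F=|F|-1$. The minimal primes are the $\mathfrak p_F$ with $F$ maximal.

The next lemma is the well-known fact that the independence complex of a bipartite graph is a suspension, see \cite{NR09}.

\begin{lemma}\label{L.suspension}
Let $F=I\cup J$ be a face of $\Gamma_X$ such that $U=J^*\setminus I$ and $V=I^*\setminus J$ are non-empty. Let $\Delta_F=\{I'\subseteq U\mid (I')^*\cap V\neq\emptyset\}$. Then $\tH^i(\lk F)\cong\tH^{i-1}(\Delta_F)$ for all $i$. In particular, $\tH^i(\Gamma_X)\cong\tH^{i-1}(\Delta_X)$.
\end{lemma}

\begin{proof}
The link of $F$ is the restriction of $\Gamma_X$ to $U\cup V$. It is the union of the simplex $2^U$ and of the union $L$ of the stars of the vertices $j\in V$. Any intersection of these stars is a cone, so $L$ is acyclic. Since $2^U\cap L=\Delta_F$, the Mayer-Vietoris sequence gives the claim. The last statement is the case $F=\emptyset$.
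\end{proof}

The following computation is in the style of those for Segre products \cite{GW78} and toric face rings \cite{BBR07}. Let $\mm$ be the homogeneous maximal ideal of $R_X$.

\begin{proposition}\label{P.cohomology}
Let $\mathfrak n$ be the homogeneous maximal ideal of $T$. Then $H^i_\mm(R_X)\cong H^{i+1}_{\mathfrak n}(T)_{\rm diag}$ for all $i$. Consequently:
\begin{enumerate}
\item $H^i_\mm(R_X)$ is $\tH^{i-1}(\Delta_X)$ in multidegree zero;
\item $H^i_\mm(R_X)$ is non-zero in some other multidegree if and only if $\tH^{i-|F|}(\lk F)\neq0$ for some rectangle $F$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathfrak s$ and $\mathfrak t$ be the ideals of $T$ generated by the $s_i$ and by the $t_j$. The \v{C}ech complex on the elements $s_it_j$ shows that $H^i_\mm(R_X)=H^i_{\mathfrak s\mathfrak t}(T)_{\rm diag}$.

As a module over $K[s]$, the ring $T$ is the direct sum of the modules $t^\beta K[s_i\mid i\in({\rm supp}\,\beta)^*]$ with $\beta\geq0$. So $H^i_{\mathfrak s}(T)$ lives in degrees $(\alpha,\beta)$ with $\alpha\leq0\leq\beta$, and with $\alpha\neq0$ when $\beta=0$. None of these degrees is diagonal. The same holds for $H^i_{\mathfrak t}(T)$. The Mayer-Vietoris sequence of $\mathfrak s$ and $\mathfrak t$ now gives the isomorphism.

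By Hochster's formula \cite[Theorem 5.3.8]{BH98}, $H^{i+1}_{\mathfrak n}(T)$ is $\tH^{i-|F|}(\lk F)$ in every non-positive degree whose support $F$ is a face, and it vanishes in all other degrees. The faces that support a non-zero, non-positive diagonal degree are exactly the rectangles. This proves (2), and (1) follows from Lemma \ref{L.suspension}.
\end{proof}

\begin{remark}\label{R.disconnected}
If $X$ is not connected, then $\depth R_X=1$ by Proposition \ref{P.cohomology} (1). In this case $R_X$ is Cohen-Macaulay if and only if it has dimension one, that is, if and only if $X$ is a diagonal matrix.
\end{remark}

\begin{example}\label{E.field}
Take a triangulation of the real projective plane. Let $X$ have two rows for each vertex and two columns for each triangle, with variables in the positions given by incidence. Then $\Delta_X$ is homotopy equivalent to the projective plane. If a rectangle contains only one of two twin rows or columns, its link is a cone. All other rectangles have size at least four. By Proposition \ref{P.cohomology}, $\depth R_X=2$ if $K$ has characteristic two, and $\depth R_X\geq3$ otherwise.
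\end{example}

\section{Unmixed matrices}\label{S.unmixed}

In this section we compute the cohomology of $\Delta_X$ and of the links of the rectangles when $X$ is unmixed.

\begin{notation}
From now on, $D$ denotes the common size of the maximal rectangles of an unmixed matrix $X$. We order $\CC=\CC(X)$ by inclusion. The \textit{lower covers} of a closed set are its maximal closed proper subsets.
\end{notation}

In an unmixed matrix, a rectangle is maximal as soon as its size is at least $D$. Thus the usual uncrossing argument applies.

\begin{lemma}\label{L.uncrossing}
Let $X$ be unmixed and let $A,B$ be closed sets with $A\cap B\neq\emptyset$ and $A^*\cap B^*\neq\emptyset$. Then $A\cup B$ is closed and $(A\cap B)^*=A^*\cup B^*$.
\end{lemma}

\begin{proof}
The sizes of the rectangles $(A\cup B)\times(A^*\cap B^*)$ and $(A\cap B)\times(A^*\cup B^*)$ add up to $2D$. Hence both are maximal.
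\end{proof}

\subsection{Cubes}

Throughout this subsection $X$ is unmixed.

\begin{lemma}\label{L.dichotomy}
Let $A_1,\dots,A_r$ be the lower covers of a closed set $A$. Either the $A_s$ are pairwise disjoint, or they pairwise intersect. In the second case the sets $A\setminus A_s$ are pairwise disjoint.
\end{lemma}

\begin{proof}
If two distinct lower covers meet, their union is closed by Lemma \ref{L.uncrossing}, and so it is $A$. Suppose that $A_1$ meets $A_2$. For $s\geq3$, the set $A_s$ lies in $A_1\cup A_2$ but not in $A_2$, so it meets $A_1$. Thus $A_1\cup A_s=A$ for all $s\geq2$. For $t\neq 1,s$, the set $A_t$ is not contained in $A_1$, so it meets $A_s$.
\end{proof}

\begin{definition}
A closed set $A$ is a \textit{cube} if it has $r\geq2$ lower covers $A_1,\dots,A_r$ and the sets $P_s=A\setminus A_s$ form a partition of $A$. We call the $P_s$ the \textit{parts} of $A$.
\end{definition}

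By Lemma \ref{L.dichotomy}, if a closed set is not a cube, then its lower covers are pairwise disjoint or have a common element.

\begin{lemma}\label{L.faces}
Every non-empty union of parts of a cube is closed. A union of two or more parts is a cube with those parts.
\end{lemma}

\begin{proof}
A proper union of parts is an intersection of lower covers, which proves the first claim. For the second, by induction it suffices to treat $A_1=P_2\cup\dots\cup P_r$ with $r\geq3$. We must show that every closed set $B\subsetneq A_1$ is disjoint from one of $P_2,\dots,P_r$. Suppose that $B$ meets them all, and choose $t\geq 2$ with $P_t\not\subseteq B$. Since $r\geq3$, the set $B$ meets $A_t$. By Lemma \ref{L.uncrossing}, $B\cup A_t$ is a closed set strictly between $A_t$ and $A$, a contradiction.
\end{proof}

Hence there is a simplicial complex $\KK$, with vertex set $\CC$, whose faces of positive dimension are the sets of parts of the cubes. We compare it with $\Delta_X$ by means of a subcomplex $Y$ of the order complex of $\CC$.

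For $A\in\CC$, define a subcomplex $L_A$ of the order complex of $\CC_{<A}$ as follows. If $A$ is a cube, $L_A$ is the order complex of the non-empty proper unions of its parts. Otherwise, $L_A$ consists of one vertex chosen in each connected component of $\CC_{<A}$. Let $Y$ be the union of the cones $A*L_A$. For $\mathcal D\subseteq\CC$, let $Y[\mathcal D]$ be the subcomplex induced on $\mathcal D$.

\begin{proposition}\label{P.model}
If $\mathcal D$ is an order ideal of $\CC$, then $Y[\mathcal D]$ has the same homology as the order complex of $\mathcal D$. Moreover, $H_i(\Delta_X)\cong H_i(Y)$ for all $i$, and $H_i(Y)\cong H_i(\KK)$ for $i\geq2$.
\end{proposition}

\begin{proof}
We first check that $L_A\hookrightarrow\CC_{<A}$ is a homotopy equivalence. Let $A$ be a cube. Sending $B\in\CC_{<A}$ to the union of the parts that meet $B$ is a closure operator on $\CC_{<A}$, and its image is the poset defining $L_A$.

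If $A$ is not a cube, cover $\CC_{<A}$ by the cones $\CC_{\leq A_s}$. If the lower covers $A_s$ are pairwise disjoint, so are these cones. If the $A_s$ have a common element, every intersection of these cones is again a cone. In both cases the components of $\CC_{<A}$ are contractible, as required.

By Lemma \ref{L.faces}, the simplices of $Y$ with largest vertex $A$ all belong to $A*L_A$. Add the elements of $\mathcal D$ one at a time, following a linear extension. At each step $Y[\mathcal D]$ acquires a cone over $L_A$, and the order complex acquires a cone over $\CC_{<A}$. The first claim follows by induction from the five lemma. The closure operator $I\mapsto I^{**}$ on the non-empty faces of $\Delta_X$ shows that $\Delta_X\simeq\CC$, which gives the second claim.

Finally, sending a face of $\KK$ to the union of its elements defines a simplicial map from the barycentric subdivision of $\KK$ to $Y$. A cube determines its parts, so this map is injective on simplices of positive dimension. It is also onto the simplices of dimension at least two. Hence it induces an isomorphism on $H_i$ for $i\geq2$.
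\end{proof}

The next lemma is the key point: the faces of $\KK$ cannot be glued along edges in any non-trivial way.

\begin{lemma}\label{L.blocks}
Let $e=\{P_1,P_2\}$ be an edge of $\KK$. Let $Q(e)=\{P_1,\dots,P_q\}$ be the union of all faces of $\KK$ containing $e$. Then every proper subset of $Q(e)$ is a face of $\KK$.
\end{lemma}

\begin{proof}
We may assume $q\geq4$. Each $\{P_1,P_2,P_s\}$ is a face. So the sets $P_1\cup P_s$ with $s\geq2$ are distinct closed sets covering $P_1$, and any two of them intersect in $P_1$. Therefore $P_1,\dots,P_q$ are pairwise disjoint. Let $U$ be their union, and for $s\geq2$ set
\[
Z_s=P_1^*\setminus P_s^*\neq\emptyset .
\]
If $s,t\geq 2$ are distinct and $(P_1\cup P_s\cup P_t)^*\neq\emptyset$, then Lemma \ref{L.uncrossing}, applied to $P_1\cup P_s$ and $P_1\cup P_t$, gives $Z_s\cap Z_t=\emptyset$. This applies when $s=2$, so $Z_2\subseteq(U\setminus P_2)^*$. Consequently it also applies when $s,t\geq3$, and all the $Z_s$ are pairwise disjoint. Hence $Z_t\subseteq(U\setminus P_t)^*$ for every $t\geq2$.

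The set $U\setminus P_t$ is a union of closed sets containing $P_1$, so it is closed by Lemma \ref{L.uncrossing}. Exchanging $P_1$ and $P_2$, we see that $U\setminus P_1$ is closed too. By taking intersections, every union of a non-empty proper subset of $Q(e)$ is closed.

Let $\sigma\subset Q(e)$ have $q-1$ elements, and let $A$ be its union. By symmetry we may assume $P_1\in\sigma$. Given $P_t\in\sigma$, choose $P_u\in\sigma$ such that $\{P_u,P_t\}$ is an edge containing $P_1$. A closed set strictly between $A\setminus P_t$ and $A$ would meet $P_u\cup P_t$ in a closed set strictly between $P_u$ and $P_u\cup P_t$, which is impossible. So the sets $A\setminus P_t$, for $P_t\in\sigma$, are lower covers of $A$. They pairwise intersect because $q-1\geq3$, and their complements exhaust $A$. By Lemma \ref{L.dichotomy} there is no other lower cover. Thus $\sigma$ is a face.
\end{proof}

We call \textit{crown of order $q$} a minimal non-face of $\KK$ with $q\geq4$ elements, and we denote by $c_q$ the number of such crowns. Set
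\[
b(X)=\sum_{q\geq4}(-1)^qc_q-\widetilde\chi(\Delta_X),
\]
where $\widetilde\chi$ is the reduced Euler characteristic.

\begin{proposition}\label{P.global}
If $X$ is connected and unmixed, then $\dim H_1(\Delta_X)=b(X)$, and $\dim H_i(\Delta_X)=c_{i+2}$ for all $i\geq2$.
\end{proposition}

\begin{proof}
Let $e'$ be an edge contained in $Q(e)$. Every subset of $Q(e)$ with at most three elements is a face, so $Q(e')\supseteq Q(e)$. Then $e\subseteq Q(e')$, and by symmetry $Q(e')=Q(e)$. Therefore each face of $\KK$ of positive dimension lies in exactly one of the sets $Q(e)$, and for $i\geq2$ the group $H_i(\KK)$ is the direct sum of the groups $H_i$ of the restrictions of $\KK$ to these sets.

By Lemma \ref{L.blocks}, each restriction is a simplex or the boundary of a simplex. The boundaries correspond to the crowns, and a crown of order $q$ gives a sphere of dimension $q-2$. The claim for $i\geq2$ follows from Proposition \ref{P.model}. The claim for $i=1$ follows by computing the Euler characteristic.
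\end{proof}

\subsection{The depth formula}

We now turn to the links. Define
\[
\delta(X)=\max\ \sum_{s=1}^r\bigl(|B\setminus B_s|-1\bigr),
\]
where $B$ ranges over the closed sets, $r\geq0$, and $B_1,\dots,B_r$ are distinct lower covers of $B$ with a common element. The next result is a form of Kummini's computation of the depth of unmixed bipartite edge ideals \cite{K09}.

\begin{proposition}\label{P.local}
Let $X$ be unmixed. The least value of $|F|+i$, where $F$ is a rectangle and $\tH^i(\lk F)\neq0$, is $D-1-\delta(X)$.
\end{proposition}

\begin{proof}
Let $F=I\cup J$ be a rectangle. Any element of $I^{**}\setminus I$ or of $J^{**}\setminus J$ is a cone point of $\lk F$. So we may assume $F=A\cup B^*$, where $A\subseteq B$ are closed. If $A=B$, then $\lk F=\{\emptyset\}$ and the value is $D-1$. This corresponds to $r=0$.

Let $A\subsetneq B$, and let $B_1,\dots,B_r$ be the lower covers of $B$ that contain $A$. In Lemma \ref{L.suspension} we have $U=B\setminus A$ and $V=A^*\setminus B^*$. A set $I'\subseteq U$ belongs to $\Delta_F$ if and only if $A\cup I'$ lies in a closed proper subset of $B$. Hence the facets of $\Delta_F$ are the sets $B_s\setminus A$.

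If $B_1\cap\dots\cap B_r\neq A$, then $\Delta_F$ is a cone. Otherwise, by Lemma \ref{L.dichotomy} the sets $B\setminus B_s$ partition $U$. By the nerve lemma $\Delta_F$ is then a sphere of dimension $r-2$ up to homotopy, where the sphere of dimension $-1$ is $\{\emptyset\}$. So $\lk F$ has cohomology exactly in degree $r-1$, and
\[
|F|+r-1=D-|B\setminus A|+r-1=D-1-\sum_{s=1}^r\bigl(|B\setminus B_s|-1\bigr).
\]
Conversely, let $B_1,\dots,B_r$ be lower covers of $B$ with non-empty intersection $A$. By Lemma \ref{L.dichotomy} no other lower cover contains $A$. Hence every family in the definition of $\delta(X)$ occurs.
\end{proof}

Together with Remark \ref{R.disconnected}, the next statement proves Theorem \ref{T.depth_intro}.

\begin{theorem}\label{T.depth}
Let $X$ be connected and unmixed. If $b(X)>0$, set $\gamma(X)=2$. Otherwise, let $\gamma(X)+1$ be the least order of a crown, with $\gamma(X)=\infty$ if there are no crowns. Then
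\[
\depth R_X=\min\{D-1-\delta(X),\ \gamma(X)\}.
\]
\end{theorem}

\begin{proof}
By Proposition \ref{P.global}, $\gamma(X)$ is the least $i$ with $\tH^{i-1}(\Delta_X)\neq0$. Now apply Propositions \ref{P.cohomology} and \ref{P.local}.
\end{proof}

\begin{example}
Let $X$ be the $7\times7$ matrix whose variables record the incidences of the Fano plane. The closed sets are the points and the lines. So $D=4$, $\delta(X)=1$, there are no cubes, and $b(X)=8$. The ring $R_X$ has dimension three and depth two.

Now let $X$ be the $8\times8$ matrix with four $2\times2$ blocks of zeros on the diagonal and variables elsewhere. The closed sets are the unions of at most three of the four pairs of rows. So $D=8$, $\delta(X)=2$, $b(X)=0$, and there is one crown, of order four. The ring $R_X$ has dimension seven and depth three.
\end{example}

\section{Accessible matrices}\label{S.accessible}

An unmixed matrix is accessible if and only if each lower cover of a closed set $B$ omits exactly one element of $B$. Equivalently, $\delta(X)=0$.

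\subsection{Serre's conditions and cyclic bands}

\begin{proposition}\label{P.S2}
Let $X$ be connected. Then $R_X$ satisfies $(S_2)$ if and only if $X$ is accessible. In this case $H^i_\mm(R_X)\cong\tH^{i-1}(\Delta_X)$ for all $i<\dim R_X$.
\end{proposition}

\begin{proof}
We use two results of Hartshorne \cite{H62}: a Noetherian local ring of depth at least two has connected punctured spectrum, and a catenary local ring satisfying $(S_2)$ is equidimensional.

Assume $(S_2)$. Then $X$ is unmixed. Let $A$ be a lower cover of a closed set $B$, and let $F$ be the rectangle $A\times B^*$. The only maximal rectangles containing $F$ are $A\times A^*$ and $B\times B^*$, and their intersection is $F$. So the localization of $R_X$ at $\mathfrak p_F$ has exactly two minimal primes, and their sum is its maximal ideal. Its punctured spectrum is disconnected, and its dimension is $|B\setminus A|$. Hence $|B\setminus A|=1$.

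Conversely, let $X$ be accessible. By Propositions \ref{P.cohomology} and \ref{P.local}, for $i<\dim R_X$ the module $H^i_\mm(R_X)$ is concentrated in degree zero, where it equals $\tH^{i-1}(\Delta_X)$. These modules have finite length, so $R_X$ is Cohen-Macaulay away from $\mm$. Since $\Delta_X$ is connected, $\depth R_X\geq\min\{2,\dim R_X\}$.
\end{proof}

For an accessible matrix $X$, let $\Lambda(X)$ be the following graph. Its vertices are the minimal closed sets, and its edges are the pairs of singletons $\{a\},\{b\}$ such that $\{a,b\}$ is closed. We identify a vertex $\{a\}$ with the row $a$.

\begin{lemma}\label{L.growing}
Let $X$ be accessible.
\begin{enumerate}
\item Let $B\subseteq A$ be closed sets with $|A|\leq D-2$. If $a\notin A$ and $B\cup\{a\}$ is closed, then $A\cup\{a\}$ is closed.
\item A non-empty set of at most $D-1$ rows that induces a connected subgraph of $\Lambda(X)$ is closed.
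\item The complex $\Delta_X$ has the same homology as the $(D-2)$-skeleton of the clique complex of $\Lambda(X)$. In particular, $\Lambda(X)$ is connected if $X$ is.
\item The minimal closed sets contained in a given closed set induce a connected subgraph of $\Lambda(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Exactly one column of $B^*$ has a zero in row $a$, and $A^*\subseteq B^*$. Hence
\[
|(A\cup\{a\})^*|\geq|A^*|-1=D-|A|-1\geq1.
\]
So $A\cup\{a\}$ is the set of rows of a rectangle of size at least $D$.

(2) Add one vertex at a time, and apply (1) with $B$ a neighbor that has already been added.

(3) The parts of a cube are singletons, so they are minimal closed sets. The cubes are therefore the sets of at least two rows all of whose non-empty subsets are closed. By (2), they are the cliques of $\Lambda(X)$ with at least $2$ and at most $D-1$ vertices. Thus the restriction $\KK_0$ of $\KK$ to the minimal closed sets is the skeleton in the statement.

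Let $A$ be a closed set that is neither minimal nor a cube. If $A$ had two disjoint lower covers, then $|A|=2$ and $A$ would be a cube. So its lower covers have a common element, and $L_A$ is a single vertex. Moreover, $A$ is not a union of parts of any cube. Hence $Y$ is obtained from the barycentric subdivision of $\KK_0$ by successively attaching pendant edges. Now apply Proposition \ref{P.model}.

(4) Apply the same argument to the order ideal $\CC_{\leq A}$, which is a cone.
\end{proof}

\begin{example}\label{E.band}
Let $X=Z(\ell,w)$, and view its rows as the vertices of an $\ell$-cycle. The sets $\{j\}^*$ are the arcs with $w$ vertices. Since $\ell\geq2w-1$, a non-empty intersection of two arcs with at most $w$ vertices is an arc. So the closed sets are the arcs with at most $w$ vertices, and an arc $A$ of this kind has $|A^*|=w+1-|A|$. Hence $X$ is accessible with $D=w+1$, and $\Lambda(X)$ is the $\ell$-cycle.

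By Lemma \ref{L.growing} (3), $\Delta_X$ has the homology of a circle. Proposition \ref{P.S2} shows that $R_X$ has dimension $w$ and depth two.
\end{example}

We now show that one induced cycle in $\Lambda(X)$ determines the whole matrix. Recall that a \textit{block graph} is a connected graph whose blocks are complete. Equivalently, it is a connected chordal graph with no induced \textit{diamond}, i.e., no induced $K_4$ minus an edge.

\begin{proposition}\label{P.rigidity}
Let $X$ be connected and accessible. Then either $\Lambda(X)$ is a block graph, or $X$ is a cyclic band.
\end{proposition}

\begin{proof}
Suppose that $\Lambda(X)$ has an induced cycle of length $\ell\geq4$, and set $w=D-1\geq2$. By Lemma \ref{L.growing} (2), the arcs of the cycle with at most $w$ vertices are closed.

Take two vertices $u,v$ at distance $\lfloor\ell/2\rfloor$ on the cycle. If $\ell\leq2w-2$, both arcs from $u$ to $v$ are closed. Then so is their intersection $\{u,v\}$, which is impossible since $u$ and $v$ are not adjacent. Hence $\ell\geq2w-1>w$.

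Each of the $\ell$ arcs $A$ with $w$ vertices has $|A^*|=1$. The column in $A^*$ has variables exactly in the rows of $A^{**}=A$. Each row of the cycle lies in $w$ such arcs and contains exactly $D-1=w$ variables. So these $\ell$ rows and $\ell$ columns form a copy of $Z(\ell,w)$ and contain no other variables. Since $X$ is connected, $X=Z(\ell,w)$.

It remains to exclude an induced diamond. If $D\geq4$, let $u,v$ be its non-adjacent vertices and $x,y$ the other two. Then $\{u,x,v\}$ and $\{u,y,v\}$ are closed, and so is $\{u,v\}$, a contradiction. If $D=3$, each vertex $a$ has degree at most two. Indeed, the edges at $a$ are sets $\{j\}^*$ with $j\in\{a\}^*$, and $|\{a\}^*|=2$. If $D=2$, there are no edges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.main}]
The statement on $(S_2)$ is Proposition \ref{P.S2}, and the statement on cyclic bands is Example \ref{E.band}. The implication $(1)\Rightarrow(2)$ is clear. For $(2)\Rightarrow(3)$, note that $(S_3)$ implies $(S_2)$, and that it fails for a ring of depth two and dimension at least three.

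Assume (3). If $X$ is a cyclic band of width two, then $R_X$ has depth and dimension two. Otherwise $\Lambda(X)$ is a block graph by Proposition \ref{P.rigidity}, and its clique complex is contractible. By Lemma \ref{L.growing} (3), $\tH^i(\Delta_X)=0$ for $i<D-2$. Proposition \ref{P.S2} now gives $H^i_\mm(R_X)=0$ for $i<D-1=\dim R_X$.
\end{proof}

\subsection{The classification}

Let $P$ be a finite non-empty poset, and let $\Lambda$ be a block graph whose vertices are the minimal elements of $P$. A non-empty order ideal of $P$ is \textit{convex} if its minimal elements induce a connected subgraph of $\Lambda$. An \textit{extension} of a convex set $A$ is an element $a\notin A$ such that $A\cup\{a\}$ is convex.

\begin{definition}\label{D.frame}
Let $D\geq2$ be an integer. The triple $(P,\Lambda,D)$ is a \textit{frame} if:
\begin{itemize}
\item[(F1)] every principal order ideal of $P$ is convex and has at most $D-1$ elements;
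\item[(F2)] every convex set with $D-2$ elements has at most two extensions.
\end{itemize}
The matrix $X(P,\Lambda,D)$ has its rows indexed by $P$. For each convex set $C$ in the following list, it has a column with variables in the rows of $C$ and zeros elsewhere:
\begin{itemize}
\item the convex sets with $D-1$ elements;
\item the convex sets with at most $D-2$ elements and exactly one extension;
\item the set $P$, taken $D-|P|$ times, if $|P|\leq D-2$.
\end{itemize}
\end{definition}

\begin{proposition}\label{P.frames}
The matrix $X(P,\Lambda,D)$ of a frame is accessible. Its maximal rectangles have size $D$, and its closed sets are the convex sets with at most $D-1$ elements.
\end{proposition}

\begin{proof}
We use three properties of convex sets.
\begin{itemize}
\item[(i)] A non-empty intersection of convex sets is convex. Indeed, two vertices of a block graph are joined by a unique induced path.
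\item[(ii)] If $A\subsetneq B$ are convex, then $B$ contains an extension of $A$. If $B\setminus A$ contains vertices of $\Lambda$, take one of them adjacent to $A$. Otherwise take a minimal element of $B\setminus A$.
\item[(iii)] The union of a convex set with any set of its extensions is convex.
\end{itemize}

We claim that $|A^*|=D-|A|$ for every convex set $A$ with $|A|\leq D$. This is clear if $|A|\geq D-1$. We proceed by descending induction on $|A|$. Let $|A|\leq D-2$, and let $E$ be the set of extensions of $A$, with $r=|E|$.

If $r=0$, then $A=P$ by (ii), and the claim holds by definition. If $E=\{a\}$, then (ii) gives $|A^*|=1+|(A\cup\{a\})^*|$, and the claim follows. Now let $r\geq2$. Then $r\leq D-|A|$: otherwise, adding $D-2-|A|$ extensions to $A$ would give a convex set violating (F2). The set $A$ is not in the list of columns, so by (ii) every column of $A^*$ has a variable in some row of $E$. By inclusion-exclusion and (iii),
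\[
|A^*|=\sum_{\emptyset\neq E'\subseteq E}(-1)^{|E'|-1}\bigl(D-|A|-|E'|\bigr)=D-|A|.
\]
This proves the claim. Together with (F1), it also shows that no row is zero.

By (i), every closed set is convex and has at most $D-1$ elements. Conversely, let $A$ be convex with $|A|\leq D-1$. Then $A^{**}$ is closed and $(A^{**})^*=A^*$, so the claim gives $|A^{**}|=|A|$. Thus $A$ is closed, and the matrix is unmixed. By (ii), each lower cover of a closed set omits exactly one element.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.list}]
A row without zeros belongs to every closed set. So repeating such a row, or deleting one of several, does not affect accessibility. By Proposition \ref{P.frames} and Example \ref{E.band}, all matrices in (a) and (b) are accessible.

Conversely, let $X$ be connected and accessible, and not a cyclic band. By Proposition \ref{P.rigidity}, $\Lambda=\Lambda(X)$ is a block graph. A minimal closed set with two or more elements is an isolated vertex of $\Lambda$, so it is the only vertex. It is then contained in every set $\{j\}^*$, which means that its rows have no zeros. After deleting all but one of these rows, we may assume that all minimal closed sets are singletons.

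For a row $a$, let $\langle a\rangle=\{a\}^{**}$ be the smallest closed set containing $a$. If $\langle a\rangle\neq\{a\}$, then $\langle a\rangle$ has a lower cover, which cannot contain $a$. Hence $\langle a\rangle\setminus\{a\}$ is closed. It follows that the relation $c\in\langle a\rangle$ is a partial order $c\leq a$ on the rows. Call this poset $P$. Its minimal elements are the vertices of $\Lambda$.

Every closed set is an order ideal of $P$ with at most $D-1$ elements, and it is convex by Lemma \ref{L.growing} (4). In particular, (F1) holds. Conversely, let $A$ be convex with $|A|\leq D-1$. Its minimal elements form a closed set by Lemma \ref{L.growing} (2). Add its other elements $a$ along a linear extension, applying Lemma \ref{L.growing} (1) with $B=\langle a\rangle\setminus\{a\}$. This shows that $A$ is closed.

If $A$ is convex and $|A|=D-2$, then $|A^*|=2$. For each extension $a$, the closed set $A\cup\{a\}$ equals $\{j\}^*$ for some $j\in A^*$. This proves (F2).

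Thus $X$ and $X(P,\Lambda,D)$ have the same closed sets, and $|A^*|=D-|A|$ for each of them in both matrices. By M\"obius inversion on $\CC(X)$, these numbers determine how many columns $j$ satisfy $\{j\}^*=C$, for every closed set $C$. Hence $X=X(P,\Lambda,D)$.

Finally, for a matrix in (a) the graph $\Lambda(X)$ is chordal, by Proposition \ref{P.frames}. For a cyclic band of width at least three it is a cycle of length at least five. The last statement therefore follows from Theorem \ref{T.main}.
\end{proof}

\begin{example}\label{E.frames}
The following frames give Cohen-Macaulay rings.
\begin{enumerate}
\item Let $P$ be a poset with a least element $o$, let $\Lambda$ be the single vertex $o$, and let $D=|P|+1$. The matrix has one column without zeros, and one column for each $a\neq o$, with zeros in the rows $b\geq a$. The zeros form the Cohen-Macaulay bipartite graph that Herzog and Hibi attach to $P\setminus\{o\}$.
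\item Let $P$ be an antichain with $m\geq3$ elements, let $\Lambda$ be any tree on $P$, and let $D=m$. The matrix has $2m-2$ columns, one for each of the two sides of each edge of the tree.
\item With the same $P$ and $D$, and with $\Lambda$ complete, we get the $m\times m$ matrix with zeros on the diagonal.
\item Let $P$ be an antichain with $m\geq D\geq 3$ elements, and let $\Lambda$ be a path. We get the ordinary band matrix of size $m\times(m+D-2)$, with $D-1$ consecutive variables in each row.
\end{enumerate}
\end{example}

\section{The algorithm}\label{S.algorithm}

A matrix may have exponentially many maximal rectangles, but there is no need to list them. For a variable in position $(i,j)$, let $G_{ij}$ be the bipartite graph on the rows in $\{j\}^*\setminus\{i\}$ and the columns in $\{i\}^*\setminus\{j\}$ whose edges are the zeros of $X$. Its independence complex is the link of $\{i,j\}$ in $\Gamma_X$.

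By \cite[Theorem 3.4]{HH05}, a bipartite graph without isolated vertices is Cohen-Macaulay if and only if its two sides can be labeled $\{u_p\}$ and $\{v_p\}$ by the elements $p$ of a poset, in such a way that $u_p$ is adjacent to $v_q$ exactly when $p\leq q$. Isolated vertices do not affect the property.

\begin{myalgorithm}\label{algorithm}
\ \\
\textbf{Input:} a connected sparse generic matrix $X$.\\
\textbf{Output:} \textup{True} if $R_X$ is Cohen-Macaulay, \textup{False} otherwise.
\begin{enumerate}
\item If some graph $G_{ij}$ is not Cohen-Macaulay, return \textup{False}.
\item Compute the size $D$ of one maximal rectangle, and the graph $\Lambda(X)$.
\item If $D\geq4$ and $\Lambda(X)$ is a cycle of length at least four, return \textup{False}. Otherwise return \textup{True}.
\end{enumerate}
The algorithm is correct and runs in polynomial time.
\end{myalgorithm}

\begin{proof}
We first show that $X$ passes Step 1 if and only if it is accessible. If $X$ is accessible, then by Proposition \ref{P.local} the link of every rectangle has cohomology only in its top dimension. By Reisner's criterion, every $G_{ij}$ is Cohen-Macaulay.

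Conversely, suppose that every $G_{ij}$ is Cohen-Macaulay. Then all maximal rectangles through a given variable have the same size. Two variables in the same row or column lie in a common rectangle, and $X$ is connected, so $X$ is unmixed. By Reisner's criterion and Proposition \ref{P.local}, $\delta(X)=0$.

By Proposition \ref{P.rigidity} and Example \ref{E.band}, Step 3 rejects exactly the cyclic bands of width at least three. Correctness follows from Theorem \ref{T.main}.

As for the running time, consider a graph of the Herzog-Hibi form. Its perfect matching $\{u_p,v_p\}$ is found by repeatedly removing a leaf together with its neighbor. So Step 1 consists of running this procedure and checking that the resulting relation is a partial order. Step 2 only requires the closures $I^{**}$ of sets $I$ of one or two rows.
\end{proof}

Binomial edge ideals and the ideals $I_2(X)$ both belong to a larger family. For a graph $G$ on $n$ vertices, let $A_G$ be the quotient of the Pl\"ucker ring of ${\rm Gr}(2,n)$ by the coordinates indexed by the edges of $G$. This is the ring defined by the $4$-Pfaffians of a sparse skew-symmetric matrix, as in \cite{CW19}. If $G$ is the graph attached to $X$ in the introduction, then $A_G=R_X$. If $G$ is the disjoint union of a graph $H$ and two isolated vertices $a,b$, then the affine chart $p_{ab}\neq0$ of ${\rm Proj}\,A_G$ is defined by $J_H$. Theorem \ref{T.main} and \cite{BMS26} suggest the following question, which we have not been able to answer.

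\begin{question}\label{Q.pfaffians}
Let $G$ be any graph. If $A_G$ satisfies $(S_3)$, is it Cohen-Macaulay?
\end{question}

\end{document}
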